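# Universal lower bound relating longitudinal and transverse conductivities in quantum Hall networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact relation between the longitudinal and Hall conductivities of an arbitrary periodic Landauer–Büttiker network, coherent or not. It implies that for incoherent transport the semicircle joining two adjacent plateaus is a lower bound on $\sigma_{xx}$, whatever the number of layers, phases and edge channels, and however they are connected. Every tensor on or above the semicircle occurs. We also find the corresponding law for finite three-terminal samples, and show that quantum interference can break both bounds.

---

Between two adjacent quantum Hall plateaus $\sigma_1<\sigma_2$, the longitudinal conductivity passes through a peak while the Hall conductivity passes through a step. Dykhne and Ruzin [1] found that in a plane mixture of two Hall liquids these quantities, in units of $e^2/h$, lie on the semicircle

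$$\sigma_{xx}^2=(\sigma_2-\sigma_{xy})(\sigma_{xy}-\sigma_1). \tag{1}$$

Ruzin and Feng [2] proved that Eq. (1) is equivalent to orthogonality of the mean currents in the two liquids. They derived this orthogonality for an incoherent, isotropic, non-chiral network of saddle points, and reported it numerically for the coherent Chalker–Coddington model. Shimshoni and Auerbach [3] obtained the equivalent quantization of the Hall resistance of puddle networks, and von Oppen, Halperin and Stern [4] removed the assumption of isotropy. The attainable tensors of plane continuous composites were characterized by Milton [5]. For coherent transport, later work found deviations in the insulator [6] and a critical conductivity near $0.6$ rather than $1/2$ [7].

The incoherent derivations all rest on planarity. Ref. [4] stresses this, and notes that hopping between second-neighbor stripes already spoils Eq. (1). Non-planar connections arise whenever spin or valley levels overlap, layers are coupled, or electrons tunnel past an intervening edge. It is not obvious that any law survives them. Three-dimensional wiring can reverse the sign of the Hall coefficient [8], and Hall bars wired in series give a four-terminal Hall resistance equal to any multiple of $h/e^2$ [9]. To our knowledge, no general substitute for Eq. (1) has been available.

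In this letter we replace Eq. (1) by an identity that needs no planarity, isotropy or incoherence. For incoherent networks it gives $\sigma_{xx}^2\ge(\sigma_2-\sigma_{xy})(\sigma_{xy}-\sigma_1)$, together with the cases of equality. We then treat finite bulk conductivity, finite samples and the coherent regime. Two of our tools are known. A conductivity becomes divergence-free in harmonic coordinates [10], and Serre has studied determinants of divergence-free positive symmetric tensors, including tensors supported on graphs [11]. The new ingredient is that a chiral network adds an antisymmetric part to such a tensor, and this part stays quantized under the change of coordinates.

Consider floating contacts $a$ at points $\mathbf r_a$, arranged periodically with finitely many in a cell of area $\Omega$. The cell may be arbitrarily large and disordered. A link $a\to b$ carries the current $T_{ab}V_a$, where $V_a$ is the potential and $T_{ab}\ge0$ is the Landauer–Büttiker coefficient [12] of whatever lies between the contacts. The coefficients are periodic, of finite range, and balanced: $\sum_aT_{ab}=\sum_aT_{ba}$. We assume that the network is connected modulo lattice translations.

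Links are drawn as straight segments and may cross without touching. The local Hall conductivity $s(\mathbf x)$, summed over layers, is piecewise constant and rises by $T_{ab}$ when the link $a\to b$ is crossed from right to left. Equivalently,

$$\hat\epsilon\nabla s=\sum T_{ab}\,\mathbf t_{ab}\,\delta_{ab},$$

where $\hat\epsilon$ is the clockwise rotation by $90^\circ$, $\mathbf t_{ab}$ is the unit tangent and $\delta_{ab}$ is the length measure on the link. We take $s$ periodic, which means that there is no net equilibrium current: $\sum T_{ab}(\mathbf r_b-\mathbf r_a)=0$ over a cell. The additive constant in $s$ is set by the filled levels.

In a mean field $\mathbf E$ the potentials are $V_a=-\mathbf E\cdot\mathbf z_a$, where $\mathbf z_a-\mathbf r_a$ is periodic and

$$\sum_aT_{ab}(\mathbf z_b-\mathbf z_a)=0\quad\text{for every }b. \tag{2}$$

This is a finite linear system whose kernel and cokernel consist of constants. It is solvable because the equilibrium current vanishes. As in Ref. [2], we pass from the edge current $\sum T_{ab}V_a\mathbf t_{ab}\delta_{ab}$ to the transport current by subtracting the curl $\hat\epsilon\nabla(s\varphi)$, here with $\varphi=-\mathbf E\cdot\mathbf x$. The result is periodic and conserved:

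$$\mathbf j(\mathbf x)=\sum T_{ab}\,[\mathbf E\cdot(\mathbf x-\mathbf z_a)]\,\mathbf t_{ab}\,\delta_{ab}+s(\mathbf x)\,\hat\epsilon\mathbf E . \tag{3}$$

Its cell average defines the conductivity, $\langle\mathbf j\rangle=\hat\sigma\mathbf E$. Write $\hat\sigma=\hat M+\sigma_H\hat\epsilon$ with $\hat M$ symmetric, and put $\sigma_L^2=\det\hat M$. In an isotropic sample $\sigma_L=\sigma_{xx}$ and $\sigma_H=\sigma_{xy}$.

Now redraw the network with each contact at $\mathbf z_a$, omitting links of zero length. We call this drawing the potential plane. Let $w_{ab}$ be the winding number of the closed polygon $\mathbf z_a\to\mathbf z_b\to\mathbf r_b\to\mathbf r_a\to\mathbf z_a$, and set

$$m=s+\sum T_{ab}w_{ab}. \tag{4}$$

The jumps of $m$ across the old links cancel. Those across the segments $[\mathbf r_a,\mathbf z_a]$ cancel by balance. Thus $m$ is a local Hall conductivity for the redrawn network.

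Give the link $a\to b$ a tension $T_{ab}\ell$ at distance $\ell$ from $\mathbf z_a$. A vertex $v$ is any point $\mathbf z_a$, or any point where non-parallel links meet. Links leave $v$ along finitely many rays. Let $\tau_k$ be the total tension at $v$ on ray $k$, and let $\theta_{kl}\in(0,\pi]$ be the angle between two rays. Define

$$A_v=\frac1{2\pi}\sum_{k<l}\tau_k\tau_l\,(\pi-\theta_{kl})\sin\theta_{kl}\ \ge 0 . \tag{5}$$

At a simple crossing of two links, $A_v=\tau\tau'\sin\theta$. Our basic result is the following sum rule.

**Theorem 1:** For every such network,

$$\sigma_H=\langle m\rangle,\qquad \sigma_L^2=\langle m^2\rangle-\langle m\rangle^2+\frac1\Omega\sum_{v\in\text{cell}}A_v . \tag{6}$$

**Proof:** For the redrawn network Eq. (3) reads $\mathbf j=\hat\Sigma\mathbf E$, where

$$\hat\Sigma=\hat N+m\hat\epsilon,\qquad \hat N=\sum T_{ab}\,\ell\;\mathbf t_{ab}\otimes\mathbf t_{ab}\,\delta_{ab}. \tag{7}$$

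This current is a conserved edge current minus a curl, so the columns of $\hat\Sigma$ are divergence-free.

We first show that redrawing does not change $\hat\sigma$. For each link put

$$\mathbf d=\mathbf r_b-\mathbf r_a,\qquad \mathbf e=\mathbf z_b-\mathbf z_a,\qquad \boldsymbol\xi_a=\mathbf z_a-\mathbf r_a,\qquad \bar{\boldsymbol\xi}=\tfrac12(\boldsymbol\xi_a+\boldsymbol\xi_b).$$

Averaging Eq. (3) over the original drawing gives

$$\hat\sigma=\frac1\Omega\sum T_{ab}\,\mathbf d\otimes(\tfrac12\mathbf e-\bar{\boldsymbol\xi})+\langle s\rangle\hat\epsilon .$$

Using $\mathbf d=\mathbf e-\boldsymbol\xi_b+\boldsymbol\xi_a$ and $\mathbf u\otimes\mathbf u'-\mathbf u'\otimes\mathbf u=(\mathbf u\times\mathbf u')\hat\epsilon$, one finds

$$\mathbf d\otimes(\tfrac12\mathbf e-\bar{\boldsymbol\xi})=\tfrac12\mathbf e\otimes\mathbf e+\tfrac12\big[\bar{\boldsymbol\xi}\times(\mathbf e+\mathbf d)\big]\hat\epsilon-\boldsymbol\xi_b\otimes\mathbf e+\tfrac12(\boldsymbol\xi_b\otimes\boldsymbol\xi_b-\boldsymbol\xi_a\otimes\boldsymbol\xi_a).$$

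On summing with weights $T_{ab}$, the third term vanishes by Eq. (2) and the fourth by balance. The coefficient of $\hat\epsilon$ in the second term equals $\frac12(\mathbf r_b-\mathbf z_a)\times(\mathbf r_a-\mathbf z_b)$, which is the signed area $\int w_{ab}$. Hence

$$\hat\sigma=\frac1{2\Omega}\sum T_{ab}\,\mathbf e\otimes\mathbf e+\langle m\rangle\hat\epsilon=\langle\hat\Sigma\rangle . \tag{8}$$

This proves the first relation in (6).

Next convolve $\hat\Sigma$ with a smooth, nonnegative, radial function $\chi_\lambda$ of unit integral, supported in a disc of radius $\lambda$. The columns of the smoothed field $\hat\Sigma_\lambda$ are $\hat\epsilon\nabla\psi_1$ and $\hat\epsilon\nabla\psi_2$, with each $\psi_i$ the sum of a linear and a periodic function. Its determinant is the Jacobian $\nabla\psi_1\times\nabla\psi_2$. Integration by parts shows that the periodic parts do not contribute to the mean of this Jacobian. Therefore

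$$\sigma_L^2+\sigma_H^2=\det\hat\sigma=\langle\det\hat\Sigma_\lambda\rangle=\langle m_\lambda^2\rangle+\langle\det\hat N_\lambda\rangle . \tag{9}$$

As $\lambda\to0$, the first term on the right tends to $\langle m^2\rangle$.

For the second term, recall that $\det\sum_k f_k\,\mathbf n_k\otimes\mathbf n_k=\sum_{k<l}f_kf_l\sin^2\theta_{kl}$ for unit vectors $\mathbf n_k$. Thus $\det\hat N_\lambda$ vanishes except within a distance $O(\lambda)$ of the vertices. Near $v$, the ray with direction $\mathbf n_k$ contributes

$$f_k(\mathbf z)=[\tau_k+O(\lambda)]\int_0^\infty\chi_\lambda(\mathbf z-v-u\mathbf n_k)\,du .$$

For two non-parallel rays it follows that

$$\int f_kf_l\,d^2z=[\tau_k\tau_l+O(\lambda)]\int_0^\infty\!\!\int_0^\infty(\chi_\lambda*\chi_\lambda)(u\mathbf n_k-u'\mathbf n_l)\,du\,du' .$$

The map $(u,u')\mapsto u\mathbf n_k-u'\mathbf n_l$ has Jacobian $\sin\theta_{kl}$ and covers a sector of opening $\pi-\theta_{kl}$. Since $\chi_\lambda*\chi_\lambda$ is radial with unit integral, the double integral equals $(\pi-\theta_{kl})/(2\pi\sin\theta_{kl})$. So the integral of $\det\hat N_\lambda$ near $v$ tends to $A_v$, and Eq. (9) becomes the second relation in (6). Q.E.D.

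We now specialize to incoherent transport. Call a network *incoherent with step* $\Delta$ if every $T_{ab}-T_{ba}$ is a multiple of $\Delta$ and the values of $s$ lie in an arithmetic progression of step $\Delta$, whose members we call plateaus.

This class contains every circuit of Ohmic contacts, resistors, and edge channels whose conductances are multiples of $\Delta$. A resistor adds equally to $T_{ab}$ and $T_{ba}$, and a channel adds to only one of them. The class also contains saddle points between dephased channels of conductance $\Delta$. A tunneling probability $p<1/2$ is reproduced by placing a contact on each channel and joining the two by a conductance $\Delta p/(1-2p)$. At $p=1/2$ the contacts merge, and for $p>1/2$ one exchanges the outgoing channels and uses $1-p$. For the integer effect $\Delta=1$. For the transition from $1/3$ to $2/5$, $\Delta=1/15$.

**Theorem 2:** Let $\sigma_1$ and $\sigma_2=\sigma_1+\Delta$ be plateaus with $\sigma_1\le\sigma_H\le\sigma_2$. Every incoherent network obeys

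$$\sigma_L^2\ \ge\ (\sigma_2-\sigma_H)(\sigma_H-\sigma_1). \tag{10}$$

Equality holds if and only if $m$ takes only the values $\sigma_1,\sigma_2$ and, at each vertex, all rays with nonzero tension lie on one line. Conversely, every tensor with positive definite $\hat M$ that satisfies (10) is the conductivity of an incoherent network.

**Proof:** Since $w_{ba}=-w_{ab}$, the sum in Eq. (4) involves only the differences $T_{ab}-T_{ba}$. Hence $m$ takes plateau values. Theorem 1 can be rewritten as

$$\sigma_L^2-(\sigma_2-\sigma_H)(\sigma_H-\sigma_1)=\big\langle(m-\sigma_1)(m-\sigma_2)\big\rangle+\frac1\Omega\sum_vA_v . \tag{11}$$

No plateau lies strictly between $\sigma_1$ and $\sigma_2$, so both terms on the right are nonnegative. They vanish exactly under the stated conditions.

For the converse take $0<\beta<\alpha$ and the square lattice generated by $(\alpha,-\beta)$ and $(\beta,\alpha)$. Let $s=\sigma_2$ on the square $[0,\beta]^2$ and its translates, and $s=\sigma_1$ elsewhere. Each square has contacts at its corners and a counterclockwise channel along its sides. Join $(\beta,0)$ to $(\alpha,0)$, and $(\beta,\beta)$ to $(\beta,\alpha)$, by conductances $\Delta\beta/(\alpha-\beta)$, and repeat periodically. Then $\mathbf z_a=\mathbf r_a$ solves Eq. (2), and Eq. (8) gives an isotropic tensor with

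$$\sigma_H=\sigma_1+\frac{\Delta\beta^2}{\alpha^2+\beta^2},\qquad \sigma_L=\frac{\Delta\alpha\beta}{\alpha^2+\beta^2}.$$

These points, together with the case $\beta=\alpha$ in which the joined contacts merge, fill the left half of the arc (1). The mirror image, with $s$ replaced by $\sigma_1+\sigma_2-s$, fills the right half.

Equal resistors joining one contact to its four nearest translates leave the $\mathbf z_a$ unchanged and raise $\sigma_L$ by any desired amount. Used alone, they cover the case where $\sigma_H$ is a plateau. Finally, a linear map $B$ of the plane with $\det B=1$ preserves $\sigma_H$ and turns $\hat M$ into $B\hat MB^{T}$. This produces all anisotropic tensors. Q.E.D.

Theorem 2 determines the attainable dissipative tensors completely. Midway between plateaus, no incoherent network has $\sigma_L<\Delta/2$. For $\Delta=1$ with integer plateaus, the Hall resistivity $\sigma_H/(\sigma_L^2+\sigma_H^2)$ never exceeds $h/e^2$ in magnitude. The quantized Hall insulator [3] is therefore extremal among all incoherent media. Nothing in (10) depends on the cell size, so the bound also holds for any limit of periodized random samples.

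Equation (11) also evaluates the scalar product that Ruzin and Feng required to vanish. Their partial fields are fixed by $\mathbf E=\mathbf E_1+\mathbf E_2$ and $\langle\mathbf j\rangle=\sigma_1\hat\epsilon\mathbf E_1+\sigma_2\hat\epsilon\mathbf E_2$. In an isotropic sample the left side of (11) equals $-\Delta^2\,\mathbf E_1\cdot\mathbf E_2/E^2$. The angle between the partial fields is thus never acute. The planar networks of Refs. [2–4] are cases of equality, and the collinearity condition in Theorem 2 is of the kind that defines T-graphs [13].

The same method covers the local-conductivity model of Ref. [1] without planarity. Let a cell contain finitely many plane sheets with Lipschitz boundaries. They may be joined to each other and to sheets of other cells in any way, along boundary arcs or through Ohmic contacts. The local tensor $\hat\mu(\mathbf x)+\gamma(\mathbf x)\hat\epsilon$ is bounded, with $\hat\mu$ symmetric and uniformly positive. The potential is $-\mathbf E\cdot\mathbf Z(\mathbf x)$, where $\mathbf Z$ has a square-integrable gradient $F$ and shifts by the lattice vector from cell to cell. The effective conductivity is given by the usual formula

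$$\hat\sigma=\frac1\Omega\int\hat K\,d^2x,\qquad \hat K=F(\hat\mu+\gamma\hat\epsilon)F^T=F\hat\mu F^T+\gamma\,(\det F)\,\hat\epsilon .$$

**Theorem 3:** Let $\mathcal S$ be the set of all finite sums, including the empty sum, of the complex numbers $\pm\gamma(\mathbf x)+i\sqrt{\det\hat\mu(\mathbf x)}$. For every real $\nu$,

$$\sigma_L^2+(\sigma_H-\nu)^2\ \ge\ \operatorname{dist}(\nu,\mathcal S)^2 . \tag{12}$$

In particular, (10) holds whenever all local Hall conductivities are multiples of $\Delta$, whatever the local dissipation.

**Proof:** Let $\hat\Sigma$ be the image of the measure $\hat K\,d^2x$ under $\mathbf Z$. It is periodic, has mean $\hat\sigma$, and has a positive semidefinite symmetric part. For smooth periodic $\phi$, the function $\phi(\mathbf Z)$ is an admissible test function in the equation of current conservation. This gives $\int\sum_k\partial_k\phi\,d\Sigma_{kl}=0$, so the columns of $\hat\Sigma$ are divergence-free. As in Eq. (9),

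$$\det(\hat\sigma-\nu\hat\epsilon)=\langle\det(\hat\Sigma_\lambda-\nu\hat\epsilon)\rangle .$$

The integrand is nonnegative. By Fatou's lemma the left side is at least $\langle\det(\hat\Sigma_{\rm ac}-\nu\hat\epsilon)\rangle$, where $\hat\Sigma_{\rm ac}$ is the density of the absolutely continuous part of $\hat\Sigma$.

The set where $\det F=0$ contributes a positive semidefinite symmetric matrix to this density. By the area formula, valid for Sobolev maps after a null set is discarded, the rest contributes $\sum\hat K/|\det F|$, summed over the preimages of the point. Each term has Hall part $\pm\gamma$ and a symmetric part of determinant $\det\hat\mu$. The sum is finite almost everywhere, because the density is integrable and $\det\hat\mu$ is bounded below. Since $\sqrt{\det}$ is superadditive on positive semidefinite $2\times2$ matrices, $\det(\hat\Sigma_{\rm ac}-\nu\hat\epsilon)\ge|w-\nu|^2$ for some $w\in\mathcal S$. This proves (12). For the last statement take $\nu=(\sigma_1+\sigma_2)/2$. Q.E.D.

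The bound has a counterpart for a single finite sample, with no assumption of homogeneity. Take a finite connected network with three terminals $k=1,2,3$, counted modulo 3, and let all other contacts float. Eliminating the floating contacts gives balanced coefficients $\tilde T_{kl}\ge0$ between the terminals. They have the form

$$\tilde T_{k+1,k}=b_k,\qquad \tilde T_{k,k+1}=b_k+c,$$

and we label the terminals so that $c\ge0$. We now use units in which $\Delta=1$.

**Theorem 4:** If the network is incoherent, then

$$\Phi\equiv b_1b_2+b_2b_3+b_3b_1+c\,(b_1+b_2+b_3)\ \ge\ \{c\}\,(1-\{c\}), \tag{13}$$

where $\{c\}$ is the fractional part. For $0\le c\le1$, all $b_k\ge0$ satisfying (13) are realized.

**Proof:** Place the terminals counterclockwise at the corners of a triangle of unit area, and place the other contacts according to Eq. (2). By the maximum principle they lie in the triangle. Define $m$ by the jump rule, with $m=0$ outside. It is integer-valued.

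The links pull on terminal $k$ with the force

$$\mathbf f_k=\sum_aT_{ak}(\mathbf z_a-\mathbf z_k)=\sum_l\tilde T_{lk}(\mathbf z_l-\mathbf z_k).$$

Attach a ray of constant tension $|\mathbf f_k|$, running from $\mathbf z_k$ to infinity in the direction $-\mathbf f_k$. It carries away the terminal current, so the field (7), with the rays included, is divergence-free in the whole plane. The rays lie in the three disjoint cones opposite to the corners and do not meet.

Repeat the construction for the reduced network $\tilde T$, in which $m=c$ throughout the triangle. The two fields agree outside the triangle. After smoothing, their stream functions can therefore be chosen equal outside a disc. Over that disc the two fields have the same integral, and so do their determinants. The limit taken in Theorem 1 gives

$$\int m=c,\qquad \int m^2+\sum_vA_v=c^2+\sum_k\tilde A_k .$$

At corner $k$ of the reduced network three tensions are in balance. The product $\tau\tau'\sin\theta$ is then the same for all three pairs, and the angles add up to $2\pi$. Equation (5) gives $\tilde A_k=\frac12\tau\tau'\sin\theta=(b_{k-1}+c)\,b_k$, so $\sum_k\tilde A_k=\Phi$. An integer-valued function with mean $c$ has variance at least $\{c\}(1-\{c\})$. This proves (13).

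For the converse, resistors between the terminals raise each $b_k$ freely at fixed $c$. It therefore suffices to realize the cases of equality. For $c=0$ no channel is needed, and for $c=1$ one circulating channel suffices.

For $0<c<1$, let a closed droplet edge pass three saddle points in the order $1,2,3$. At the $k$th it exchanges electrons, with probability $p_k$, with a channel that leaves terminal $k$ and returns to it. Summing over round trips gives

$$\tilde T_{k,k+1}=\frac{p_kp_{k+1}}D,\qquad b_k=\frac{p_kp_{k+1}(1-p_{k+2})}D,\qquad c=\frac{p_1p_2p_3}D, \tag{14}$$

where $D=1-\kappa^2$ and $\kappa^2=\prod_k(1-p_k)$. For any value of $D$, Eq. (14) implies

$$\Phi+c^2=c^2\Big[\prod_k\Big(1+\frac{b_k}c\Big)-\prod_k\frac{b_k}c\Big]=\frac{c\,(1-\kappa^2)}D . \tag{15}$$

Thus the droplet has $\Phi=c(1-c)$. The ratios $b_k/c=(1-p_{k+2})/p_{k+2}$ can be chosen arbitrarily, and on the surface of equality they determine $c$ through $1/c=1+\Phi/c^2$. Every point of that surface is therefore realized. Q.E.D.

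We turn finally to coherent transport. Theorem 1 still holds there, but $m$ need not take plateau values, so the first term on the right of (11) can be negative. The droplet above, which is a planar two-phase sample, shows that the bounds then fail. If amplitudes are summed instead of probabilities, Eq. (14) holds with $D=|1-\kappa e^{i\vartheta}|^2$, where $\vartheta$ is the round-trip phase. Equation (15) becomes

$$\Phi-c(1-c)=\frac{2c\,\kappa\,(\cos\vartheta-\kappa)}D . \tag{16}$$

For $0<\kappa<1$ this is negative on more than half of the phase circle. No incoherent circuit, of any size or wiring, has the same conductance matrix as such a droplet.

The violation persists in an infinite medium. Put a coherent droplet with $p_k=p$ and $\vartheta=\pi$ in every upward triangle of an equilateral triangular lattice of contacts, and leave the downward triangles depleted. Equation (8) gives $\sigma_{xy}=c/2$ and $\sigma_{xx}=\frac{\sqrt3}2(2b+c)$. At $p=7/16$ we have $b=9/169$ and $c=7/169$, so

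$$\sigma_{xx}^2=\frac{1875}{338^2}\ <\ \frac{2317}{338^2}=\sigma_{xy}(1-\sigma_{xy}).$$

As $p\to0$ the Hall resistivity diverges as $2/(3p)$, in line with the breakdown of quantization found in Ref. [6].

Disorder averaging need not restore the bound. In the spin quantum Hall network, whose links carry independent Haar-distributed $SU(2)$ matrices, the mean transmission per spin between two leads equals the probability that a percolation hull joins them [14]. Take a planar sample of any size in a disc. Let one phase reach the boundary along three arcs, and let the two leads bounding each arc form a terminal. In terms of the connection probabilities $P$ of the arcs, the mean coefficients are

$$c=P(123),\qquad b_k=P(k,k{+}1\,|\,k{+}2),\qquad 1-c-\sum_kb_k=P(1|2|3).$$

Gladkov [15] proved for independent bond percolation that $P(123)\,P(1|2|3)\ge b_1b_2+b_2b_3+b_3b_1$. This is exactly $\Phi\le c(1-c)$, the reverse of (13). It is already strict for the droplet, where averaging gives $D=1$.

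In summary, the semicircle is the exact boundary of the conductivities available to incoherent quantum Hall networks, and Eq. (11) gives the distance from it. These results concern linear response with one potential per contact. They do not cover thermal averaging over independent energies, and they do not determine the disorder-averaged critical conductivity of the coherent $U(1)$ Chalker–Coddington model.

---

[1] A. M. Dykhne and I. M. Ruzin, Phys. Rev. B **50**, 2369 (1994).

[2] I. Ruzin and S. Feng, Phys. Rev. Lett. **74**, 154 (1995); cond-mat/9408043.

[3] E. Shimshoni and A. Auerbach, Phys. Rev. B **55**, 9817 (1997).

[4] F. von Oppen, B. I. Halperin and A. Stern, Phys. Rev. Lett. **84**, 2937 (2000).

[5] G. W. Milton, Phys. Rev. B **38**, 11296 (1988).

[6] L. P. Pryadko and A. Auerbach, Phys. Rev. Lett. **82**, 1253 (1999); U. Zülicke and E. Shimshoni, cond-mat/0101443.

[7] L. Schweitzer and P. Markoš, Phys. Rev. Lett. **95**, 256805 (2005).

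[8] M. Briane and G. W. Milton, Arch. Ration. Mech. Anal. **193**, 715 (2009).

[9] F. Delahaye, J. Appl. Phys. **73**, 7914 (1993).

[10] M. Desbrun, R. D. Donaldson and H. Owhadi, arXiv:0904.2601.

[11] D. Serre, Ann. Inst. H. Poincaré C **35**, 1209 (2018); Arch. Ration. Mech. Anal. **240**, 243 (2021).

[12] M. Büttiker, Phys. Rev. B **38**, 9375 (1988).

[13] R. Kenyon and S. Sheffield, J. Combin. Theory B **92**, 295 (2004).

[14] I. A. Gruzberg, A. W. W. Ludwig and N. Read, Phys. Rev. Lett. **82**, 4524 (1999); E. J. Beamond, J. Cardy and J. T. Chalker, Phys. Rev. B **65**, 214301 (2002), Theorem 2.

[15] N. Gladkov, *A strong FKG inequality for multiple events*, arXiv:2305.02653.
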